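\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cork}{corank}

\begin{document}

\title{Suslin's stability theorem for group rings of nilpotent groups}
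\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finitely generated torsion-free nilpotent group and $n\ge3$. We prove that $\GL_n(\ZZ[G])$ is generated by elementary and diagonal matrices. The same holds for twisted group algebras of $G$ over any field, in particular for every quantum torus. More generally, Suslin's range for the injective stability of $K_1$ is valid for twisted group rings of all finitely generated nilpotent groups.
\end{abstract}

\maketitle

\section*{Introduction}

Over Laurent polynomial rings, $K_1$ stabilizes in a range that does not depend on the number of variables:
\smallskip

{\bf Suslin's Theorem} (\cite[\S7]{Su}). {\it Let $\La$ be a commutative noetherian ring and $R=\La[t_1^{\pm1},\dots,t_d^{\pm1}]$. Then $\GL_n(R)/\E_n(R)\to K_1(R)$ is bijective for $n\ge\max(3,\dim\La+2)$.}
\smallskip

Here $R$ is the group ring of a free abelian group. This paper answers the question whether the same range is valid for nilpotent groups. We begin with what was known.

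Let $G$ be a finitely generated torsion-free nilpotent group of Hirsch length $h$. Stafford's stable range theorem \cite{St1} and Vaserstein's stability theorem \cite{V} give stability of $K_1(\ZZ[G])$ for $n\ge h+3$; see \cite{BLS} for the stable structure of such rings. This bound grows with $G$. For the Heisenberg group it says nothing about $n=3,4,5$.

Twisted group algebras of $\ZZ^d$ over a field are the quantum tori. For them two extreme cases have been treated.

(a) The parameters are roots of unity, so that the algebra is finite over its centre. Artamonov \cite{A2} proved a stabilization theorem for $K_1$ in this setting. Stavrova \cite{Sv} obtained much more general results for multiloop reductive groups in characteristic $0$.

(b) The parameters are multiplicatively independent. Then the Krull dimension is one \cite{MP} and the classical theorems apply. See also \cite{A1}.

The group ring of a non-abelian $G$ falls under neither case. It has a small centre, but it also has commutative quotients, possibly of large dimension, and finite-dimensional simple modules of unbounded degree.

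Describing $\GL_n(R)$ for these rings amounts to two problems:
\begin{enumerate}
\item[(A)] compute the stable group $K_1(R)$;
\item[(B)] show that an $n\times n$ matrix which is elementary after stabilization is already elementary.
\end{enumerate}
Problem (A) is solved by the $K$-theory of skew Laurent extensions \cite{FH,Q1}: the group $K_1(R)$ is generated by units. For quantum tori this is \cite[Prop.~4.5]{CNP}. Our result solves Problem (B).
\smallskip

{\bf Main Theorem.} {\it Let $\La$ be a commutative noetherian ring of finite Krull dimension, $G$ a finitely generated nilpotent group, and $R=\La^\alpha[G]$ a twisted group ring. If $n\ge\max(3,\dim\La+2)$, then
\[\GL_n(R)\cap\E(R)=\E_n(R),\]
and $K_2(n,R)\to K_2(R)$ is surjective.}
\smallskip

{\bf Corollary.} {\it Suppose that $G$ is torsion-free, that $\La$ is $\ZZ$ or a field, and that $n\ge3$.

{\rm(a)} Every element of $\GL_n(R)$ is the product of an element of $\E_n(R)$ and a matrix $\diag(\lambda g,1,\dots,1)$ with $\lambda\in\La^\times$, $g\in G$. Hence $\GL_n(R)/\E_n(R)\simeq K_1(R)$.

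{\rm(b)} The kernel of the determinant $\GL_n(\ZZ[G])\to\ZZ[G/G']^\times$ is $\E_n(\ZZ[G])$, and its image is $\{\pm1\}\times G/G'$. In particular $\GL_n(\ZZ[G])$ is finitely generated, and the kernel has Kazhdan's property {\rm(T)}.}
\smallskip

The proof is an induction on the Hirsch length of $G'$, and it has two parts.
\begin{enumerate}
\item[(B1)] If $G'$ is finite, we adapt the patching and monic inversion methods of Quillen, Suslin and Tulenbaev \cite{Q2,Su,Tu}, and Stavrova's diagonal argument \cite{Sv}.
\item[(B2)] If $G'$ is infinite, we choose a central commutator $z$ of infinite order. We show that, after a suitable change of base ring, the ideal $(z^N-1)$ has stable rank at most $2$ (Theorem~\ref{sr}).
\end{enumerate}
The statement about $K_2$ is what allows us to lift from the quotient by $z^N-1$, which is usually not regular. The general position argument behind (B2) is in the tradition of Stafford's work on Weyl algebras \cite{St2}; see also \cite{AMP}.

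\begin{remark}
The Corollary fails for $n=2$, already for $\ZZ[\ZZ^2]$ \cite{BM}. We make no claim about the injectivity of $K_2(n,R)\to K_2(R)$.
\end{remark}

{\em Notation.} Rings are associative and unital, and modules are right modules. A twisted group ring is defined by a cocycle $\alpha\in Z^2(G,\La^\times)$ with trivial action. We write $[g,h]=ghg^{-1}h^{-1}$, and $\Frac A$ for the Goldie quotient ring of $A$. Lengths and ranks over a simple artinian ring $\Sigma$ are normalized so that $\Sigma$ has length $1$. An integer $n\ge3$ is fixed throughout.

\section{Steinberg groups and stable range}

\subsection{Good elements}\label{good}
Let $\phi\colon\St(R)\to\E(R)$ be the stable Steinberg group, with generators $x_{ij}(r)$ and central kernel $K_2(R)$. Put
\[\Gamma_m(R)=\langle x_{ij}(r): i,j\le m\rangle\ \subset\ \Delta_m(R)=\phi^{-1}(\GL_m(R)).\]
We omit the subscript when $m=n$, and call the elements of $\Gamma(R)$ {\em good}. Given $R\to R'$, we say that $y$ is {\em good over $R'$} if its image lies in $\Gamma(R')$. We call $R$ {\em stable} if $\Gamma(R)=\Delta(R)$. This is equivalent to the two assertions of the Main Theorem.

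Two standard facts will be used. For $\ell>m$, the group $\Gamma_m(R)$ acts on $\prod_{i\le m}x_{i\ell}(R)$ and on $\prod_{i\le m}x_{\ell i}(R)$ through its matrices. If $\phi(y)$ agrees with the identity in the rows and columns of a finite set of indices, then $y$ is a product of a central element and of generators not involving these indices.

\subsection{Stable $K$-theory (review)}\label{kth}
We need the following results.

(a) (Fundamental Theorem, \cite[V.8]{W}) For any ring $B$ and $i=1,2$,
\[K_i(B[u^{\pm1}])=K_i(B[u^{-1}])\oplus\{u\}\cdot K_{i-1}(B)\oplus NK_i(B),\]
where $NK_i(B)$ is the kernel of $K_i(B[u])\to K_i(B)$. In particular $\St(B[u])$ and $\St(B[u^{-1}])$ embed in $\St(B[u^{\pm1}])$.

(b) (\cite[Thm.~2]{Ta}) Let $B\to D$ be a homomorphism and $s\in B$ a central element with central image. If $0\to B\to B_s\oplus D\to D_s\to0$ is exact, then so is
\[K_3(B_s)\oplus K_3(D)\to K_3(D_s)\to K_2(B)\to K_2(B_s)\oplus K_2(D)\to K_2(D_s).\]

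(c) (\cite{vdK,ST}) If $B$ is semisimple, then $\St_n(B)\to\St(B)$ is injective for $n\ge3$.

\subsection{The condition $(\mathrm{SR}_n)$}
An ideal $I$ of $R$ satisfies $(\mathrm{SR}_n)$ if the following holds for $R$ and for $R^{\rm op}$. For $m\ge n$ and every right unimodular row $(g_1,\dots,g_m)\equiv(0,\dots,0,1)$ mod $I$, there are $r_j\in I$ such that $(g_2+g_1r_2,\dots,g_m+g_1r_m)$ is right unimodular.

By Bass \cite[V.3]{B}, the ideal $I=R$ satisfies $(\mathrm{SR}_n)$ if $R$ is finite over a commutative noetherian ring of dimension at most $n-2$.

The next lemma is a relative form of the stability theorems of Dennis and Vaserstein \cite{D,V}. We prove it by their method.

\begin{lemma}\label{DV}
Suppose that $I$ satisfies $(\mathrm{SR}_n)$. If $y\in\Delta(R)$ is good over $R/I$, then $y$ is good. In particular $R$ is stable if $R/I$ is.
\end{lemma}

\begin{proof}
Let $\cN_m$ be the normal closure in $\Gamma_m(R)$ of the $x_{ij}(I)$, $i,j\le m$. The union of the $\cN_m$ is the kernel of $\St(R)\to\St(R/I)$, and we may assume that $y$ lies in it. So it suffices to prove $\cN_{m+1}\cap\Delta_m(R)\subset\cN_m$ for $m\ge n$.

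Put $\ell=m+1$, and define $\cN'$ like $\cN_m$ but with the indices $2,\dots,\ell$. Set
\[U=\cN_m\prod_{i\le m}x_{i\ell}(I),\qquad V=\cN'\prod_{2\le j\le\ell}x_{1j}(I),\qquad\cX=U\,x_{\ell1}(I)\,V.\]
The group $U$ is normalized by the generators of $\Gamma_\ell$ with $i\ne\ell$, and $V$ by those with $j\neq1$. The commutator relations then show that $\cX$ is normalized by all $x_{i,i+1}(r)$ and $x_{i+1,i}(r)$ in $\Gamma_\ell$, except possibly $x_{\ell m}(r)$ and $x_{21}(r)$.

Consider $x_{\ell m}(r)$. Write an element of $\cX$ as $c\,g\,x_{\ell1}(a)\,v$, with $c=\prod x_{i\ell}(c_i)$, $g\in\cN_m$ and $v\in V$. A factor in $x_{1j}(I)$, $2\le j\le m$, can be moved from the right of $g$ into $v$. By $(\mathrm{SR}_n)$ we may therefore assume that $(g_{m2},\dots,g_{mm})$ is unimodular.

Choose $b_2,\dots,b_m\in I$ with $\sum g_{mj}b_j=c_m$. Then $cg=c'g\prod_jx_{j\ell}(b_j)$ with $c'_m=0$. Moving the last product past $x_{\ell1}(a)$ changes only $g$ and $v$. So we may assume $c_m=0$. Conjugation by $x_{\ell m}(r)$ now sends $c$ into $U$ and $g$ into $g\prod_{j\le m}x_{\ell j}(I)$. It fixes $x_{\ell1}(a)$ and preserves $V$. Thus it preserves $\cX$.

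The case of $x_{21}(r)$ follows by transposing, reversing the order of $1,\dots,\ell$, and passing to $R^{\rm op}$. Hence $\Gamma_\ell$ normalizes $\cX$. The group $\{y:y\cX=\cX\}$ contains $U$ and is normalized by $\Gamma_\ell$, so $\cN_\ell\subset\cX$.

Let $y=u\,x_{\ell1}(a)\,v\in\Delta_m(R)$. The $(\ell,1)$ entry of $\phi(y)$ is $a$, so $a=0$, and the last row of $\phi(v)$ is trivial. Therefore $v\in Uv'$, where $v'\in\cN'$ and $\phi(v')$ is trivial in the rows and columns $1$ and $\ell$. By \ref{good}, $v'$ commutes with $x_{1\ell}(1)x_{\ell1}(-1)x_{1\ell}(1)$. This element conjugates $\cN'$ into $\cN_m$, so $v'\in\cN_m$. Thus $y\in U\cap\Delta_m(R)=\cN_m$.
\end{proof}

\section{Algebras finite over their centre}

This section follows \cite{Su} and \cite{Tu}. Working inside the stable Steinberg group lets us treat noncommutative rings and all $n\ge3$.

\subsection{Continuity}\label{cont}
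Let $B'$ be $B$ or $B[\tau^{-1}]$, with $\tau$ central in $B$. Let $\Gamma[m]\subset\Gamma(B')$ be generated by the $x_{ij}(\tau^mb)$ with $b\in B$. For $\gamma\in\Gamma(B')$ and any $m$, we have
\[\gamma\,\Gamma[m']\,\gamma^{-1}\subset\Gamma[m]\qquad\text{for large }m'.\]
It suffices to check this for a generator $\gamma$. It then follows from the commutator relations, after writing $x_{ij}(\tau^{2k}b)=[x_{ih}(\tau^k),x_{hj}(\tau^kb)]$ with a third index $h\le n$ in the case of opposite roots.

So the $\Gamma[m]$ define a group topology. In particular $\Gamma(R((w)))$ is a topological group in which the maps $r\mapsto x_{ij}(r)$ are continuous and the image of $\Gamma(R[[w]])$ is open.

\begin{lemma}\label{split}
If $y\in\Delta(R[w^{\pm1}])$ is good over $R((w))$, then $y=\gamma y^+$ with $\gamma\in\Gamma(R[w^{\pm1}])$, $y^+\in\Delta(R[w])$ and $y^+(0)=1$.
\end{lemma}

\begin{proof}
Laurent polynomials are dense in $R((w))$. By \ref{cont}, $y=\gamma_1\gamma_2$ over $R((w))$ with $\gamma_1\in\Gamma(R[w^{\pm1}])$ and $\gamma_2\in\Gamma(R[[w]])$. The matrix of $\gamma_1^{-1}y$ lies in $\GL_n(R[w])$. By \ref{kth}(a) it is the matrix of some $y_0\in\St(R[w])$.

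By \ref{kth}(b) for $R[w]\to R[[w]]$, we can alter $y_0$ by an element of $K_2(R[w])$ so that it maps to both $\gamma_1^{-1}y$ and $\gamma_2$. Then $y_0(0)=\gamma_2(0)$ is good. Take $y^+=y_0(0)^{-1}y_0$.
\end{proof}

\begin{lemma}\label{patch}
Let $R$ be an algebra over a commutative ring $C$, and let $y\in\St(R[u])$ with $y(0)=1$. If $y$ is good over $R_\fm[u]$ for all maximal ideals $\fm$ of $C$, then $y$ is good.
\end{lemma}

\begin{proof}
Suppose that $y$ is good over $R_s[u]$, $s\in C$. Put $D=R[u,a,b]$ and
\[\eta(v)=y((a+bv)u)\,y(au)^{-1}\in\St(D[v]).\]
Over $D_s[v]$ this element is good, and it is trivial at $v=0$. So it is a product of conjugates $\gamma x_{ij}(vr)\gamma^{-1}$ with $\gamma\in\Gamma(D_s)$. By \ref{cont}, for some $M$ the element $\eta(v^M)$ is a product of elements $x_{ij}(vr')$ over $D_s[v]$.

Clearing denominators, we find $l$ and a good $\eta'\in\St(D[v])$ such that $\zeta(v)=\eta((s^lv)^M)\eta'^{-1}$ is trivial at $v=0$ and over $D_s[v]$.

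The direct limit of $D[v]$ under $v\mapsto sv$ is $B=D\oplus vD_s[v]$. Apply \ref{kth}(b) to $B\to D$. As $K_3(D_s[v])\to K_3(D_s)$ is onto, $\zeta$ is trivial over $B$. Thus $\zeta(s^kv)=1$ for some $k$. Setting $v=1$, we see that $y((a+bs^N)u)\,y(au)^{-1}$ is good for some $N$.

Finally, the available $s^N$ generate the unit ideal. Write $1=\sum b_is_i^{N_i}$ and telescope from $y(u)$ to $y(0)$.
\end{proof}

\subsection{The Horrocks property}\label{H}
We say that $R$ has property (H) if every $y\in\Delta(R[u])$ with $y(0)=1$ that is good over $R((u^{-1}))$ is good. By Lemma~\ref{split}, this implies:
\begin{equation}\label{HL}
\text{\em an element of $\Delta(R[w^{\pm1}])$ that is good over $R((w))$ and $R((w^{-1}))$ is good.}
\end{equation}

\begin{proposition}\label{horrocks}
An algebra $B$ that is finite over a commutative noetherian ring has property {\rm(H)}.
\end{proposition}

\begin{proof}
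By Lemma~\ref{patch} we may assume that the base ring is local. Let $J$ be the radical of $B$, put $\bar B=B/J$, and write $v=u^{-1}$.

Let $\cP^+\subset\Gamma(B[u])$ and $\cP^-\subset\Gamma(B[v])$ consist of the elements that are trivial modulo $J$. Let $\cP_0^\pm$ be the subgroups of elements with value $1$ at $u=0$, respectively $v=0$. Let $\cN$ be the group of constant elements of $\cP^+$, and put $\cK=\{u\}\cdot K_1(B)$. Inside $\St(B[u^{\pm1}])$ set
\[\cX=\cP^+\cP^-\cK=\cP_0^+\,\cN\,\cP_0^-\,\cK.\]
Let $\sigma$ be the automorphism of $\St(B[u^{\pm1}])$ induced by conjugation by $\diag(u,1,1,\dots)$. It fixes $K_2$.
\smallskip

{\em Step 1: $\sigma^{\pm1}(\cP_0^+)\subset\cP^+$, and likewise for $\cP_0^-$.} The group $\cP_0^+$ lies in the normal closure of the $x_{ij}(uB[u])$ in $\Gamma(B[u])$. This closure is generated by the elements $x_{ji}(r)x_{ij}(ur')x_{ji}(-r)$ with $r,r'\in B[u]$. This is the usual computation: write $x_{ij}(ur')=[x_{ih}(ur'),x_{hj}(1)]$ with a third index $h$ to see that these elements generate a normal subgroup.

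The image of such an element under $\sigma^{\pm1}$ is visibly good over $B[u]$, unless it is
\[x_{ji}(r/u)\,x_{ij}(u^2r')\,x_{ji}(-r/u)=[\,x_{jh}(rr')x_{ih}(ur'),\ x_{hj}(u)x_{hi}(-r)\,],\]
which is good as well. Triviality modulo $J$ is preserved, by \ref{kth}(a).
\smallskip

{\em Step 2: $\sigma^{\pm1}(\cX)\subset\cX$.} An element of $\cN$ has a Gauss decomposition $y_1y_2y_3$. Here $y_1\in\prod x_{1j}(J)$, $y_3\in\prod x_{j1}(J)$, and $y_2\in\cN$ has a block diagonal matrix $\diag(a,g)$ with $a\in B^\times$. Clearly $\sigma(y_1)\in\cP^+$ and $\sigma(y_3)\in\cP^-$.

By \ref{good}, $y_2$ is the product of the standard lift of $\diag(a,1,\dots,1,a^{-1})$ and an element fixed by $\sigma$. So $\sigma(y_2)y_2^{-1}$ is the Steinberg symbol $\{u,a\}^{\pm1}\in\cK$. With Step~1 this gives $\sigma(\cX)\subset\cX$. For $\sigma^{-1}$ use the opposite Gauss decomposition.

The set $\cX$ is also normalized by $\Gamma(B)$, and the groups $\sigma^k\Gamma(B)$ generate $\Gamma(B[u^{\pm1}])$. The group $\{y:y\cX=\cX\}$ contains $\cP^+$. It follows that $\cX$ contains the normal closure of the $x_{ij}(J[u^{\pm1}])$ in $\Gamma(B[u^{\pm1}])$.
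\smallskip

{\em Step 3.} Let $y$ be as in (H). The ring $\bar B[u]$ is stable by Lemma~\ref{DV}, so we may assume that $y$ is trivial modulo $J$. Apply \ref{kth}(c) to $\bar B((v))$. It shows that over $B((v))$ the element $y$ is a product of $\Gamma(B((v)))$-conjugates of elements of the $x_{ij}(J((v)))$.

Approximate all entries by Laurent polynomials. By \ref{cont} and Step~2 we get, over $B((v))$,
\[y=p^+p^-\kappa\,\gamma,\qquad p^\pm\in\cP^\pm,\quad\kappa\in\cK,\quad\gamma\in\Gamma(B[[v]]).\]
The matrix of $y'=(p^+)^{-1}y$ has entries in $B[u]\cap B[[v]]=B$. So $\nu=y'y'(0)^{-1}$ lies in $NK_2(B)$. The image of $\nu\kappa^{-1}$ over $B((v))$ comes from $K_2(B[[v]])$. By \ref{kth}(b), $\nu\kappa^{-1}\in K_2(B[v])$, and then $\nu=1$ by \ref{kth}(a). Hence $y=p^+p^+(0)^{-1}$ is good.
\end{proof}

We will use that $\La((w))$ is noetherian and $\dim\La((w))\le\dim\La$. Indeed, $w$ lies in the radical of $\La[[w]]$.

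\begin{proposition}\label{PI}
Let $\La$ be commutative noetherian with $\dim\La\le n-2$, and let $R$ be a $\ZZ^d$-graded $\La$-algebra. Suppose that $R$ is finite over $\La[t_1^{\pm1},\dots,t_d^{\pm1}]$, where $t_i$ is a central homogeneous unit whose degree is a positive multiple of the $i$-th basis vector. Then $R$ is stable.
\end{proposition}

\begin{proof}
For $d=0$ use Lemma~\ref{DV}. For $d>0$, the two rings $R_\pm=R\otimes_{\La[t_1^{\pm1}]}\La((t_1^{\pm1}))$ are stable by induction.

Define $\iota\colon R\to R[w^{\pm1}]$ by $\iota(r)=rw^k$ when $r$ is homogeneous with first degree $k$. This map extends to $R_\pm\to R((w^{\pm1}))$. So for $y\in\Delta(R)$ the element $\iota(y)$ is good over both Laurent series rings. By Proposition~\ref{horrocks} and \eqref{HL} it is good. Now set $w=1$.
\end{proof}

\section{Generators of modules of small rank}

In this section $A$ is a noetherian ring of right Krull dimension at most $d$. We refer to \cite[Ch.~6]{MR} for Krull dimension and critical modules. For a prime ideal $P$ and a finitely generated module $M$, let $\rho_P(M)$ be the normalized length of $M\otimes_A\Frac(A/P)$.

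A {\em sequence of scalars} is an infinite sequence of central units whose pairwise differences are units. We assume that $A$ has one.

\begin{lemma}\label{pencil}
Let $\alpha,\beta\colon U\to U'$ be homomorphisms of modules over some ring, with $U$ of finite length. For all but finitely many members $\lambda$ of any sequence of scalars of this ring, the length of $\ker(\alpha+\lambda\beta)$ is at most that of $\ker\alpha$. The inequality is strict if $\beta(\ker\alpha)\not\subset\alpha(U)$.
\end{lemma}

\begin{proof}
Let $U_0$ be the largest submodule with $\beta U_0\subset\alpha U_0$. It contains $\ker(\alpha+\lambda\beta)$ for every central unit $\lambda$. If $(\alpha+\lambda\beta)U_0=\alpha U_0$, then $\ker(\alpha+\lambda\beta)$ has the same length as $U_0\cap\ker\alpha$, and both claims follow.

Suppose that this equality fails for $\lambda_1,\dots,\lambda_k$, where $k$ exceeds the length of $\alpha U_0$. Choose surjections $g_i\colon\alpha U_0\to S_i$ onto simple modules with $g_i\alpha=-\lambda_ig_i\beta$ on $U_0$. The map $(g_i)$ is not onto $\bigoplus S_i$. So there is a nontrivial relation $\sum h_ig_i=0$, where the $h_i$ are maps to a simple module. Take one with the fewest nonzero terms. Composing with $\beta$ gives $\sum\lambda_i^{-1}h_ig_i=0$. The two relations combine to a shorter one, a contradiction.
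\end{proof}

\subsection{Targets}\label{targets}
A module is {\em prime} if it is nonzero and all its nonzero submodules have the same annihilator. A {\em $P$-point of level $j$} is the injective hull, over $A/P$, of a $j$-critical prime module with annihilator $P$. We consider points up to isomorphism.

Let $Y$ be a finitely generated $A/P$-module that has no nonzero map to a $P$-point of level $>j$. Choose a series for $Y$ with critical prime factors $Y_i$. The factors faithful over $A/P$ have dimension at most $j$.

If $E$ is a $P$-point of level $j$, then $\Hom(Y_i,E)=0$ unless $E$ is the hull of $Y_i$. In that case $\Hom(Y_i,E)$ is simple over $\End E$. So $\Hom(Y,E)$ has finite length, and it is nonzero for only finitely many such $E$.

Now let $\xi,m\in M$. A bar denotes reduction modulo $MP$. Put
\[T_P(\xi)=\bar mA/(\bar mA\cap\bar\xi A).\]
A {\em target} of $(M,\xi,m)$ is a $P$-point $E$, for some $P$, with $\Hom(T_P(\xi),E)\ne0$.

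{\em If all targets have level at most $j$, only finitely many have level $j$.} For a fixed $P$ we have just seen this. Let $E$ be a target of level $j$ belonging to a prime $P'\supsetneq P$. Then some factor $Y_i$ of $T_P(\xi)$ has a nonzero map to $E$. This factor is not faithful over $A/P$, since otherwise the map would be injective. So $P'$ contains one of finitely many primes $\ann Y_i\supsetneq P$. The claim follows by noetherian induction, starting from the minimal primes.

In this situation the {\em weight} in level $j$ is the sum of the lengths of $\Hom(T_P(\xi),E)$ over the targets of level $j$.

\begin{lemma}\label{step}
Suppose that $\rho_P(M)<2^{j-d}$ for all $P$, and that $j$ is the highest level of a target of $(M,\xi,m)$. Then there is $\eta\in mA$ with the following property. For all but finitely many members $\lambda$ of any sequence of scalars, $(M,\xi+\lambda\eta,m)$ has no targets of level $>j$ and has smaller weight in level $j$.
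\end{lemma}

\begin{proof}
We use descending induction on $j\le d$. Choose a target $E_0$ of level $j$, with prime $P_0$, and a nonzero map $v\colon T_{P_0}(\xi)\to E_0$. Since $\rho_{P_0}(M)<1$, there is $l\in A\setminus P_0$ with $\xi l\in MP_0$. The module $v(\bar m)A$ is faithful over $A/P_0$. So there is $\eta\in mA$ with
\begin{equation}\label{side}
v(\bar\eta l)\ne0.
\end{equation}

Apply the induction hypothesis repeatedly to the triple $(M\oplus M,(\xi,\eta),(0,m))$. Each step replaces $\eta$ by $\eta+\lambda\eta'$ with $\eta'\in mA$, and at most one $\lambda$ destroys \eqref{side}. We may therefore assume that this triple has no targets of level $>j$, and that \eqref{side} still holds. Its modules $T_P$ are $\bar mA/\bar\eta\ann(\bar\xi)$.

For a prime $P$ put
\[F=\{r\in A:\bar\xi r\in\bar mA\},\qquad Y=\bar mA/\bar\xi\,(F\cap\ann\bar\eta).\]
For every central $\lambda$, the cokernel of $\bar\xi+\lambda\bar\eta\colon F\to Y$ is $T_P(\xi+\lambda\eta)$. The kernel of $Y\to T_P(\xi)$ is
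\[F/(\ann\bar\xi+(F\cap\ann\bar\eta))\ \simeq\ \bar\eta F/\bar\eta\ann(\bar\xi)\ \subset\ \bar mA/\bar\eta\ann(\bar\xi).\]
So every $P$-point that receives a nonzero map from $Y$ is a target of one of our two triples. Consequently $(M,\xi+\lambda\eta,m)$ has no targets of level $>j$, and its targets of level $j$ lie in a finite set independent of $\lambda$.

For each $E$ in this set, apply Lemma~\ref{pencil} to the maps $\alpha,\beta\colon\Hom(Y,E)\to\Hom(F,E)$ induced by $\bar\xi$ and $\bar\eta$. The kernel of $\alpha+\lambda\beta$ is $\Hom(T_P(\xi+\lambda\eta),E)$. For almost all $\lambda$, none of these lengths increases.

For $E=E_0$ we have $v\in\ker\alpha$ and $(\beta v)(l)\ne0$, while every element in the image of $\alpha$ vanishes on $l$. So the length for $E_0$ drops.
\end{proof}

\begin{proposition}\label{cyclic}
Let $A_0\subset A$ be an additive subgroup such that for each $r\in A$ there is a sequence of scalars $(\lambda_i)$ with all $\lambda_ir\in A_0$. Let $M=\xi A+mA$, and suppose that $\rho_P(M)<2^{-d}$ for all primes $P$. Then $M=(\xi+mr)A$ for some $r\in A_0$.
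\end{proposition}

\begin{proof}
Finitely many applications of Lemma~\ref{step} give $r\in A_0$ such that $(M,\xi+mr,m)$ has no targets. The module $M/(\xi+mr)A$ is generated by $m$. If it were nonzero, a simple quotient would give a target of level $0$.
\end{proof}

\section{A stable range theorem for nilpotent groups}

\subsection{Base rings}\label{base}
Let $C$ be a commutative noetherian ring and $C'$ a localization of $C$. We assume:
\begin{itemize}
\item[$(*)$] every polynomial in $C'[s]$ whose lowest coefficient is $1$ takes a value in $C'^\times$ at some point of $C$.
\end{itemize}
This holds in three cases:
\begin{enumerate}
\item[(i)] $C=C'$ is local with infinite residue field;
\item[(ii)] $C$ is local and $C'=C[\pi^{-1}]$ with $\pi$ in the maximal ideal (take $s=\pi^k$, $k$ large);
\item[(iii)] $C=C'=\La((w))$ (take $s=w^k$, $k$ large).
\end{enumerate}
Applying $(*)$ to $s\prod_i(1-s/\lambda_i)$, we obtain inductively a sequence of scalars of $C'$ that comes from $C$.

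Let $\cT\subset C'[s_0,\dots,s_{W-1}]$ be the set of polynomials whose lexicographically lowest coefficient is $1$. By $(*)$ and induction on $W$, each of them takes a unit value at a point of $C^W$.

The ring $C_W=\cT^{-1}C'[s_0,\dots,s_{W-1}]$ arises from $C_{W-1}$ by adjoining a variable $s$, inverting $1+(s)$, and then inverting the radical element $s$. Hence $\dim C_W\le\dim C'$.

\subsection{The setting}\label{setting}
Let $G$ be a finitely generated nilpotent group, of Hirsch length $h$ and degree of polynomial growth $g$. Let $x\in G$ be such that $q(y)=[x,y]$ is central for all $y\in G$. Then $q$ is a homomorphism. Fix $z\in q(G)$.

Fix an integer $\delta\ge0$, put $d=\delta+h+1$ and $d_1=\delta+g+1$, and choose integers
\[k\ge3\cdot2^d,\qquad c>3\cdot2^d(k+2)d_1.\]
Note that $c$ depends only on $G$ and $\delta$.

Let $(C,C')$ satisfy $(*)$ with $\dim C'\le\delta$, and let $R$ be a quotient of $C[u][G]$. Let $N>0$ be a multiple of $c!$ and put $\pi=z^N-1$. We assume that $R[\pi^{-1}]$ is a $C'$-algebra. For $W\ge1$ set
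\[A=R[\pi^{-1}]\otimes_{C'}C_W.\]
This is a noetherian ring of Krull dimension at most $d$, whatever the value of $W$ (\cite[6.5, 6.6]{MR}). We write $R[s]$ for $R[s_0,\dots,s_{W-1}]$.

\begin{lemma}\label{thin}
Let $a,b\in R$. For large $W$ there is $Y\in\pi R[s]$ such that $a^\sharp=a+(1-ab)Y$ satisfies $\rho_P(A/a^\sharp A)<2^{-d}$ for all primes $P$ of $A$.
\end{lemma}

\begin{proof}
Put $f(T)=\sum_{i<W}s_iT^i$, $X=\pi f(x)$ and $Y=\sum_{i<k}X(-bX)^i$. Then
\[a^\sharp(1+bX)=\beta(a,b,X):=a+X-(1-ab)X(-bX)^k.\]
So it suffices to show that the corank $\rho$ of $\beta=\beta(a,b,X)$ in $\Sigma=\Frac(A/P)$ is less than $2^{-d}$. Put $\varepsilon=2^{-d}/3$.
\smallskip

{\em Step 1: a finite window.} Let $\Theta$ be the image of $q(G)$ in $A/P$. It is a group of central units. Let $H$ be the kernel of $G\to\Theta$, and let $B$ be the image of $C_W[u][H][\pi^{-1}]$ in $A/P$. For $\gamma\in\Theta$ choose $y_\gamma\in G$ mapping to $\gamma$.

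Conjugation by $x$ acts on $y_\gamma B$ as multiplication by $\gamma$. Hence $A/P=\bigoplus_\gamma y_\gamma B$, and $x$ is central in $B$. Left multiplication represents $r\in A/P$ by a matrix over $B$, defined by $ry_{\gamma'}=\sum_\gamma y_\gamma r_{\gamma\gamma'}$. The matrix of $X$ is diagonal, with entries $\pi f(\gamma x)$.

Choose a finite symmetric set $S\subset q(G)$ containing $1$, $z$ and the $q$-images of the supports of lifts of $a$ and $b$. Let $S_j$ be the image of $S^j$ in $\Theta$. Then $|S_j|\le(j+1)^{|S|}$. So there is a bound $J$, independent of $P$, such that
\[|S_{j+k+2}|\le(1+\varepsilon)|S_j|\qquad\text{for some $j$ with }c\le j\le J.\]
Put $\Omega=S_{j+k+2}$, and take $W\ge(J+k+3)^{|S|}$, so that $W\ge|\Omega|$. As $\pi$ is a unit in $A$, the elements $1,z,\dots,z^c$ are distinct modulo $P$. Thus $|\Omega|>c$.

Let $a_\Omega,b_\Omega,X_\Omega$ be the $\Omega\times\Omega$ submatrices, and put $\beta_\Omega=\beta(a_\Omega,b_\Omega,X_\Omega)$. For $\gamma'\in S_j$, column $\gamma'$ of the matrix of $\beta$ is supported in $\Omega$ and equals column $\gamma'$ of $\beta_\Omega$.

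Let $\mathfrak l=\{v\in\Sigma:v\beta=0\}$, a left ideal of length $\rho$. Consider the map
\[\mathfrak l^{|\Omega|}\to\Sigma^\Omega,\qquad(v_i)_{0\le i<|\Omega|}\mapsto\Big(\sum_iv_iy_\gamma x^i\Big)_\gamma=\Big(\sum_i\gamma^{-i}v_ix^iy_\gamma\Big)_\gamma.\]
It is injective by Vandermonde's determinant. For $\gamma'\in S_j$ we have $\sum_\gamma v_iy_\gamma x^i\beta_{\gamma\gamma'}=v_i\beta y_{\gamma'}x^i=0$. So the image is annihilated by these columns of $\beta_\Omega$, and therefore
\begin{equation}\label{window}
|\Omega|\rho\le\cork_\Sigma\beta_\Omega+\varepsilon|\Omega|.
\end{equation}

{\em Step 2: most entries of $X_\Omega$ are independent.} The nilpotent radical of $B$ is $G$-invariant, so it generates a nilpotent ideal of $A/P$. Thus $B$ is semiprime. Its regular elements are regular in the free $B$-module $A/P$, so $\Frac B\subset\Sigma$. The corank in \eqref{window} is a convex combination of the coranks over the simple factors of $\Frac B$. Fix such a factor $\Sigma_1$, with centre $Z_1$.

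We use the following fact. If a prime Goldie ring is generated by a noetherian subring and by central elements, then the subring is prime and its regular elements stay regular. Indeed, these elements form an Ore set in the larger ring, and this set does not contain $0$.

In particular the image $B_0$ of $C'[u][H]$ in $\Sigma_1$ is prime, and $\Sigma_0=\Frac B_0\subset\Sigma_1$. Its centre $Z_0\subset Z_1$ contains $x$, $\Theta$ and $\pi$. The matrices $a_\Omega,b_\Omega$ have entries in $\Sigma_0$.

Let $\kappa$ be the fraction field of the image of $C'$. Then $Z_0$ has transcendence degree at most $g+1$ over $\kappa$. To see this, let $\zeta_1,\dots,\zeta_r\in Z_0$ be algebraically independent, and let $e\in B_0$ be a regular common denominator. The elements $e^m\zeta_1^{i_1}\cdots\zeta_r^{i_r}$ with $\sum i_\nu\le m$ are linearly independent. They lie in the span of the words of length $O(m)$ in $u$ and in generators of $H$. Hence $r\le g+1$.

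The kernel of $C'[s]\to Z_1$ misses $\cT$, so it has height at most $\delta$. Thus the $s_i$ have transcendence degree at least $W-\delta$ over $\kappa$, and at least $W-d_1$ over $Z_0$. The entries $\pi f(\gamma x)$, $\gamma\in\Omega$, are values of linearly independent linear forms in the $s_i$ over $Z_0$, because the $\gamma x$ are distinct. So all but at most $d_1$ of them are algebraically independent over $Z_0$.
\smallskip

{\em Step 3: the corank of the window.} Let $\mu$ be one of the independent entries, and replace the exceptional entries of $X_\Omega$ by $\mu$. Since $X$ occurs $k+2$ times in $\beta$, this changes $\beta_\Omega$ by a matrix of rank at most $(k+2)d_1$.

The new diagonal matrix is $\mu X_0$. Here $X_0$ is invertible over the field $L$ generated by $Z_0$ and the ratios of the entries, and $\mu$ is transcendental over $L$. As $\Sigma_0\otimes_{Z_0}Z_1$ embeds in $\Sigma_1$, the fact from Step~2 lets us compute ranks over the polynomial ring $\Sigma_2[\mu]$, where $\Sigma_2=\Frac(\Sigma_0\otimes_{Z_0}L)$.

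Let $M$ be the cokernel of $\beta(a_\Omega,b_\Omega,\mu X_0)$ over $\Sigma_2[\mu]$. This matrix is congruent to $a_\Omega+\mu X_0$ modulo $\mu^{k+1}$, and the cokernel of $a_\Omega+\mu X_0$ has length $|\Omega|$ over $\Sigma_2$. So $M/M\mu^{k+1}$ has length at most $|\Omega|$. Since $\Sigma_2[\mu]$ is a matrix ring over a principal ideal domain, $M$ has rank at most $|\Omega|/(k+1)$. Now \eqref{window} gives
\[\rho\le\frac1{k+1}+\frac{(k+2)d_1}{c}+\varepsilon<2^{-d}.\qedhere\]
\end{proof}

\begin{theorem}\label{sr}
In the setting of {\rm\ref{setting}}, the ideal $\pi R$ satisfies $(\mathrm{SR}_3)$.
\end{theorem}

\begin{proof}
The hypotheses pass to $R^{\rm op}$, so we need only consider rows. Let $m\ge3$, let $(g_1,\dots,g_m)\equiv(0,\dots,0,1)$ mod $\pi R$, and suppose that $\sum g_ib_i=1$. Lemma~\ref{thin} with $a=g_2$ and $b=b_2$ gives $Y\in\pi R[s]$ and
\[a^\sharp=g_2+\sum_{i\ne2}g_ib_iY.\]
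The module $M=A/(a^\sharp A+g_4A+\dots+g_mA)$ is generated by $g_3$ and $g_1$, and $\rho_P(M)<2^{-d}$ for all $P$.

Every element of $A$ is moved into the image of $\pi R[s]$ by a central unit. Multiplying this unit by the scalars of \ref{base}, we see that the image of $\pi R[s]$ is a subgroup $A_0$ as in Proposition~\ref{cyclic}. So $g_3+g_1r_3$ generates $M$ for some $r_3\in\pi R[s]$. With $r_2=(b_1-r_3b_3)Y$, it follows that
\[(g_2+g_1r_2,\ g_3+g_1r_3,\ g_4,\dots,g_m)\]
is unimodular over $A$.

This requires inverting only one element of $\cT$. Specialize $s$ to a point of $C^W$ at which that element is a unit. We obtain $r_2,r_3\in\pi R$ for which the row is unimodular over $R[\pi^{-1}]$. The right ideal of $R$ that it generates contains a power of the central element $\pi$. It also contains an element of $1+\pi R$, so it is $R$.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{Admissible algebras}
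The induction needs a slightly larger class of rings. Let $\La$ be commutative noetherian of finite dimension, and let $G$ be a finitely generated nilpotent group with a surjection $\deg\colon G\to\ZZ^r$. Let $R$ be a graded quotient of $\La[G]$, and let $U$ be the group of elements of $G$ that map into the image of $\La^\times$. We call $R$ {\em admissible} if $\ker(\deg)$ is covered by finitely many cosets of $G'U$.

A twisted group ring $\La^\alpha[G_*]$ of a finitely generated nilpotent group is admissible. Take for $G$ the group of units generated by lifts of generators of $G_*$, and grade by the largest free abelian quotient of $G_*$. So the Main Theorem is contained in part (b) of the next result.

\begin{theorem}
Let $R$ be an admissible $\La$-algebra. Then
\begin{enumerate}
\item[\rm(a)] $R$ has property {\rm(H)};
\item[\rm(b)] $R$ is stable if $\dim\La\le n-2$.
\end{enumerate}
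\end{theorem}

\begin{proof}
We argue by induction on the Hirsch length of $G'$, for all $\La$ at once. If $G'$ is finite, the centre of $G$ has finite index. Then $R$ is finite over $\La[t_1^{\pm1},\dots,t_r^{\pm1}]$, for central $t_i\in G$ as in Proposition~\ref{PI}. Propositions~\ref{horrocks} and~\ref{PI} apply.

Suppose that $G'$ is infinite. Let $G_i$, $i\ge2$, be the last infinite term of the lower central series. Choose $x_0\in G_{i-1}$ and $t\in G$ such that $[x_0,t]$ has infinite order modulo $G_{i+1}$. Let $x$ be a nontrivial power of $x_0$ lying in a torsion-free normal subgroup $G^\circ$ of finite index. Then
\[[[x,G],G]\subset G^\circ\cap G_{i+1}=1,\]
and $z=[x,t]$ has infinite order. Let $c$ be the constant of \ref{setting} for $\delta=\dim\La+1$.

For every $N>0$, the ring $R/(z^N-1)$ is admissible with group $G/\langle z^N\rangle$. The induction hypothesis applies to it.
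\smallskip

(a) Let $y\in\Delta(R[u])$ be good over $R((u^{-1}))$, with $y(0)=1$. Let $\fm$ be a maximal ideal of $\La[z^{\pm1}]$, and put $C=\La[z^{\pm1}]_\fm$. Choose a positive multiple $N$ of $c!$. If the residue field is finite, choose it so that $\pi=z^N-1\in\fm$.

Then $(C,C[\pi^{-1}])$ is as in \ref{base}(i) or (ii). By Theorem~\ref{sr}, the ideal $\pi R_\fm[u]$ satisfies $(\mathrm{SR}_3)$. By induction, $y$ is good over $(R/\pi R)[u]$. So it is good over $R_\fm[u]$ by Lemma~\ref{DV}. As $\fm$ was arbitrary, $y$ is good by Lemma~\ref{patch}.
\smallskip

(b) The algebra $\tilde R=R\otimes_\La\La((w))$ is admissible over $\La((w))$, a ring of dimension at most $n-2$. Put $\pi=z^{c!}-1$. By induction, $\tilde R/\pi\tilde R$ is stable. By \ref{base}(iii) and Theorem~\ref{sr}, $\pi\tilde R$ satisfies $(\mathrm{SR}_3)$. So $\tilde R$ is stable by Lemma~\ref{DV}.

The ring $\tilde R$ maps to $R((w))$. Hence every $y\in\Delta(R)$ is good over $R((w))$ and, by symmetry, over $R((w^{-1}))$. By (a) and \eqref{HL} it is good over $R[w^{\pm1}]$. Setting $w=1$ shows that $y$ is good.
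\end{proof}

\subsection{Proof of the Corollary}
For a regular noetherian ring $B$ with an automorphism $\tau$ there is an exact sequence (\cite{FH}, \cite[\S6]{Q1})
\[K_1(B)\to K_1(B_\tau[t^{\pm1}])\xrightarrow{\ \partial\ }K_0(B)\xrightarrow{1-\tau}K_0(B)\to K_0(B_\tau[t^{\pm1}])\to0,\]
in which $\partial[t]=\pm[B]$.

Since $G$ is poly-$\ZZ$, the ring $R$ is an iterated skew Laurent extension of $\La$. We argue by induction as in \cite[Prop.~4.5]{CNP}. At each stage $K_0$ is generated by the free module of rank one, and $K_1$ is generated by the units of the previous stage together with $t$. So every class in $K_1(R)$ is the class of a unit $\lambda g$.

Given a matrix in $\GL_n(R)$, multiply it on the right by the inverse of the corresponding matrix $\diag(\lambda g,1,\dots,1)$. The product lies in $\GL_n(R)\cap\E(R)=\E_n(R)$. This proves (a).

For $R=\ZZ[G]$, the determinant of $\diag(\pm g,1,\dots,1)$ is $\pm gG'$. If it is trivial, then the sign is $+$ and $g\in G'$, so the matrix is elementary by Whitehead's lemma. Finally, $\E_n$ of a finitely generated ring is finitely generated and has property (T) for $n\ge3$ \cite{EJ}. This proves (b). \hfill$\square$

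\end{document}
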